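\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\def\LL{{\mathbf L}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\Aff{{\mathbb A}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\loc{{\rm loc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rationality of motivic zeta functions of Lie algebras]
{An elementary proof of the rationality of motivic zeta functions of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero. Du Sautoy and Loeser \cite{dSL}
proved that the motivic zeta function counting the $k[[t]]$-subalgebras of
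$L_k\otimes k[[t]]$, for $L_k$ a finite dimensional Lie algebra over $k$, is
rational. The aim of this paper is to give a short proof of their theorem
which uses neither motivic integration, nor quantifier elimination, nor
Hironaka's theorem. Besides linear algebra, it needs only Hilbert's basis
theorem, the formal implicit function theorem, Gordan's lemma and the
rationality of Hilbert series.

We begin with the meaning of the word rational. Let $\cM$ be the Grothendieck
ring of varieties over $k$, let $\LL=[\Aff^1_k]$, and put
$\cM_\loc=\cM[\LL^{-1}]$. A series in $\cM_\loc[[T]]$ is {\em rational} if it
lies in the ring
\[
\cM[T]_\loc:=\cM_\loc\bigl[T,\ (1-\LL^aT^b)^{-1}: a,b\in\ZZ,\ b\geq1\bigr].
\]

The model for the zeta function is the series of Grunewald, Segal and Smith
\cite{GSS}, which counts the subalgebras of each finite index in a Lie algebra
over $\ZZ_p$. Over $k[[t]]$, the members of codimension $n$ of a suitable
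class $\cX$ of subalgebras form a constructible subset $A_n(\cX)$ of a
Grassmannian, and one sets
\[
P_{L,\cX}(T):=\sum_{n\geq0}\,[A_n(\cX)]\,T^n .
\]

\subsection{An example: the congruence $y^2\equiv x^3$}
The method can be seen on a single equation. Suppose we want to count, for all
$N$ at once, the pairs $x,y\in tk[t]/t^Nk[t]$ at which $f=y^2-x^3$ vanishes.
Leaving aside the easy cases $x=0$ and $y=0$, write $x=t^\gamma(v+x')$ and
$y=t^\delta(u+y')$, where $1\leq\gamma,\delta<N$, the constants $u,v$ are non
zero, and $t$ divides $x'$ and $y'$. Then
\[
f=t^{2\delta}(u+y')^2-t^{3\gamma}(v+x')^3 .
\]
\begin{enumerate}
\item[(1)] If $2\delta\neq3\gamma$ or $u^2\neq v^3$, the order of $f$ is
$\min(2\delta,3\gamma)$.
\item[(2)] Otherwise $f=t^{2\delta}(2uy'-3v^2x'+\cdots)$. After translating
$y'$ by a power series in $x'$, this becomes $t^{2\delta}y'$ times a unit, and
we record the order of $y'$ as one more integer parameter.
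\end{enumerate}
In both cases the congruence has become a set of linear inequalities between
integers.

Two features make this procedure easy to carry out in general. Since
$\gamma,\delta,u,v$ are kept as parameters, the only monomials we factor out
are powers of $t$, and no later substitution can disturb them. So there are no
exceptional divisors to keep in normal crossings. Since $\gamma,\delta<N$, all
sums are finite for fixed $N$. So we never have to complete $\cM_\loc$ or to
invert $\LL^i-1$.

\subsection{The rationality theorem}
In the following statement $K$ runs over the finite extensions of $k$.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(1)] Let $L$ be a Lie algebra over $k[[t]]$, free of finite rank. Take
for $\cX(K)$ either all $K[[t]]$-subalgebras or all $K[[t]]$-ideals of
$L\otimes K$. Then $P_{L,\cX}(T)$ is well defined and lies in $\cM[T]_\loc$.
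\item[(2)] Let $L$ be a finite dimensional Lie algebra over $k((t))$, and
$L_0$ a $k[[t]]$-subalgebra which is free of finite rank. Take for $\cX(K)$
the $K[[t]]$-subalgebras of $L\otimes K$ commensurable with $L_0\otimes K$.
Then $P_{L_0,\cX}(T)$ is well defined and lies in $\cM[T]_\loc$.
\end{enumerate}
\end{theorem}

This is Theorem 5.1 of \cite{dSL}, except that there the $k[[t]]$-algebra is
required to have the form $L_k\otimes_kk[[t]]$. It is suggested in \cite{dSL}
that this hypothesis should be unnecessary, and it plays no part here.

\subsection{Relation with earlier work}
The proof in \cite{dSL} builds a motivic measure on the infinite Grassmannian,
writes the zeta function as an integral, and applies a rationality theorem of
Denef and Loeser \cite{DL}. The theory in \cite{DL} rests in turn on
resolution of singularities, on the quantifier elimination of Pas \cite{Pas}
and on the motivic change of variables formula. The later theory of Cluckers
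and Loeser \cite{CL} replaces resolution by cell decomposition and allows
coefficients depending on $t$; see also \cite{CLR}. It is model theoretic, and
the elements $1-\LL^{-i}$ are inverted in its ring of values.

We replace all of this by Proposition \ref{mono}, a weak form of
monomialization which is enough for counting. The pattern of its proof is
classical: induct on the number of variables and on the order, remove one
coefficient by a Tschirnhaus translation, and make the others monomial. It
comes from local resolution of singularities, as in Bierstone and Milman
\cite[\S4]{BM} and Denef and van den Dries \cite{DvdD}. The closest version is
that of Greenblatt \cite{Gr}, over local fields, who also lowers the order by
means of Newton polyhedra. Lemma \ref{noeth} is a form of a finiteness device
from \cite{DvdD}. The substitution $y\mapsto t^\delta(u+y)$ is Newton's, and
Cassou-Nogu\`es and Veys \cite{CV} use maps of this kind to compute motivic
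zeta functions in two variables. The cells of section \ref{lattices} are the
usual Schubert cells of the affine Grassmannian; for related uses of
elementary divisors and of such cells in counting lattices, see Voll
\cite{Voll} and Huang and Jiang \cite{HJ}. Our contribution is to run the
classical induction on the families defined in \ref{families}, where it needs
no blowing up and where each step gives a finite identity in $\cM_\loc$.

\setcounter{tocdepth}{1}
\tableofcontents

{\bf Notations and terminology.} The set $\NN$ contains $0$. Varieties are
reduced separated $k$-schemes of finite type, and locally closed subsets carry
their reduced structure. We write $\ord$ for the $t$-adic order, with
$\ord 0=\infty$. The sign of an integer is one of $-$, $0$, $+$.

\section{Lattices and the motivic zeta function}\label{lattices}

In this section we check that the zeta function is well defined and express it
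through congruences on matrices. The two parts of Theorem \ref{main} are
treated together, with $L_0=L$ in part (1).

\subsection{Lattices}
Choose a basis $e_1,\ldots,e_d$ of $L_0$. For $K$ a finite extension of $k$,
put $\Lambda=L_0\otimes K=K[[t]]^d$. A {\em lattice} is a $K[[t]]$-submodule
$H$ of $K((t))^d$ commensurable with $\Lambda$, that is, one whose
{\em codimension}
\[
n=\dim_K\Lambda/(H\cap\Lambda)+\dim_KH/(H\cap\Lambda)
\]
is finite. Both quotients are then killed by $t^n$, so
$t^n\Lambda\subset H\subset t^{-n}\Lambda$. (For the same reason, in part (2)
we may replace $L$ by the $k((t))$-span of $L_0$.) Thus $H$ is a $K$-point of
the Grassmannian $X_n$ of subspaces of $t^{-n}L_0/t^nL_0$. To say that the
zeta function is well defined is to say that $X_n$ has a constructible subset
$A_n(\cX)$ whose $K$-points are, for every $K$, the members of $\cX(K)$ of
codimension $n$; see \cite[\S2]{dSL} and \cite[\S2]{Ev}.

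\subsection{The type of a lattice}\label{type}
Order the vectors $t^ae_i$ lexicographically by $(a,i)$, and call the first
non zero term of an element of $K((t))^d$ its leading term. Since a lattice
$H$ is stable under $t$, there is a $\lambda\in\ZZ^d$ such that $t^ae_i$ is
the leading term of an element of $H$ exactly when $a\geq\lambda_i$. We call
$\lambda$ the {\em type} of $H$. Put $|\lambda|=\sum_i|\lambda_i|$ and
$t^\lambda={\rm diag}(t^{\lambda_1},\ldots,t^{\lambda_d})$.

Let $G\subset{\rm GL}_d(K[[t]])$ be the group of matrices $g$ which are lower
unitriangular modulo $t$. Equivalently, the $j$-th column $g_j$ has leading
term $e_j$ for each $j$. Such a matrix preserves $\Lambda$ and all leading
terms. Hence $gt^\lambda\Lambda$ has type $\lambda$ and codimension
$|\lambda|$. Conversely, let $H$ have type $\lambda$. Choose $h_j\in H$ with
leading term $t^{\lambda_j}e_j$, and let $g\in G$ have columns
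$t^{-\lambda_j}h_j$. The lattice $gt^\lambda\Lambda$ is contained in $H$ and
has the same leading terms, so it equals $H$.

The matrix $g$ can be chosen algebraically. Put $n=|\lambda|$. The lattices of
type $\lambda$ are the $t$-stable subspaces in the Schubert cell of $X_n$ with
pivots $t^ae_i$, $\lambda_i\leq a<n$. They form a locally closed subvariety
$X^\lambda$. Take for $h_j$ the vector of the reduced echelon basis with pivot
$t^{\lambda_j}e_j$, written as a Laurent polynomial of degree less than $n$,
or $h_j=t^ne_j$ if $\lambda_j=n$. We obtain a matrix $\sigma(H)\in G$ with
$H=\sigma(H)t^\lambda\Lambda$, whose coefficients are regular functions on
$X^\lambda$.

\subsection{The congruences}
For $g\in G$ define $c_{ij}^l(g)\in K[[t]]$ by
$[g_i,g_j]=\sum_lc_{ij}^l(g)\,g_l$. The lattice $gt^\lambda\Lambda$ has basis
$t^{\lambda_j}g_j$, so it is a subalgebra if and only if
\begin{equation}\label{sub}
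\ord c_{ij}^l(g)\geq\lambda_l-\lambda_i-\lambda_j\quad\text{for all }i,j,l.
\end{equation}
It is contained in $\Lambda$ if and only if $\lambda\in\NN^d$, and it is then
an ideal of $\Lambda$ if and only if
\begin{equation}\label{ideal}
\ord c_{ij}^l(g)\geq\lambda_l-\lambda_j\quad\text{for all }i,j,l.
\end{equation}
The right hand sides are less than $N:=2|\lambda|+1$. Let $G_N$ be the
algebraic group over $k$ of matrices in $G$ taken modulo $t^N$. Whichever of
(\ref{sub}) and (\ref{ideal}) corresponds to $\cX$ defines a closed subvariety
$J_\lambda$ of $G_N$. Finally put
\[
D(\lambda)=\sum_{i\leq j}\bigl(N-\max(1,\lambda_i-\lambda_j)\bigr)
+\sum_{i>j}\bigl(N-\max(0,\lambda_i-\lambda_j)\bigr).
\]

\begin{proposition}\label{formula}
The zeta function is well defined, and in $\cM_\loc[[T]]$ we have
\[
P_{L_0,\cX}(T)=\sum_\lambda\,[J_\lambda]\,\LL^{-D(\lambda)}\,T^{|\lambda|},
\]
where $\lambda$ runs over $\NN^d$ in part {\rm(1)} and over $\ZZ^d$ in part
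{\rm(2)}.
\end{proposition}

\begin{proof}
View $\sigma$ as a morphism $X^\lambda\to G_N$. The members of $\cX(K)$ of
type $\lambda$ are the $K$-points of $A^\lambda:=\sigma^{-1}(J_\lambda)$. So
$A_n(\cX)$ is the disjoint union of the finitely many locally closed sets
$A^\lambda$ with $|\lambda|=n$.

The group $G_N$ acts algebraically on $X_n$. The stabilizer $\Gamma$ of
$t^\lambda\Lambda$ is given by $\ord g_{ij}\geq\lambda_i-\lambda_j$, so it is
an affine space of dimension $D(\lambda)$. The morphism
$A^\lambda\times\Gamma\to J_\lambda$ sending $(H,h)$ to $\sigma(H)h$ has the
inverse $g\mapsto(H,\sigma(H)^{-1}g)$, where $H=gt^\lambda\Lambda$. Hence
$[J_\lambda]=[A^\lambda]\,\LL^{D(\lambda)}$.
\end{proof}

\section{Monomialization of families of power series}

\subsection{Frames and families}\label{families}
A {\em form} is an affine function $\ZZ^p\to\ZZ$ with integer coefficients. A
{\em polyhedral set} is a subset of $\ZZ^p$ defined by finitely many
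inequalities $\ell\geq0$, with $\ell$ a form. A {\em frame} $(S,C,N)$ consists
of a non empty affine variety $S=\Spec R$, a non empty polyhedral set $C$, and
a form $N$ which is positive on $C$.

Fix variables $x=(x_1,\ldots,x_r)$. A {\em family} $f$ on the frame is a map
$\gamma\mapsto f_\gamma$ from $C$ to $R[[t,x]]$ which can be presented as
\[
f_\gamma=F\bigl(t^{\ell_1(\gamma)},\ldots,t^{\ell_q(\gamma)},x\bigr),
\]
for some $q$, some $F\in R[[z_1,\ldots,z_q,x]]$ and some forms
$\ell_1,\ldots,\ell_q$ positive on $C$. It is a family {\em in}
$x_1,\ldots,x_m$ if $F$ can be chosen free of the other $x_j$. Families form a
ring, which contains $t^\ell$ whenever the form $\ell$ is positive on $C$ or
zero on $C$.

The constant term $f(0)\in R$ of $f_\gamma$ is that of $F$, so it does not
depend on $\gamma$. We call $f$ a {\em unit} if $f(0)$ is invertible in $R$.
We call $f$ {\em monomial} if $f=0$, or if $f=t^\ell w$ with $w$ a unit and
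$\ell$ a form non negative on $C$.

\subsection{Three operations}\label{operations}
Each operation below replaces a frame by finitely many frames, and transports
all families to them. The form $N$ is kept, and empty pieces are discarded.

\begin{enumerate}
\item[(1)] {\em Cutting.} Partition $S$ into finitely many locally closed
affine subvarieties, or $C$ into finitely many polyhedral sets, and restrict.
In this way we can make each of finitely many given elements of $R$ zero or
invertible, and give each of finitely many forms a constant sign.

\item[(2)] {\em Translating $x_j$.} Keep the frame and substitute $x_j+c$ for
$x_j$, where $c$ is a family not involving $x_j$ with $c(0)=0$.

\item[(3)] {\em Scaling $x_j$.} This produces two frames. The first is
$(S,C,N)$, where we substitute $0$ for $x_j$. The second is
\[
\bigl(S\times\Gm,\ \{(\gamma,\delta)\in C\times\ZZ:1\leq\delta<N(\gamma)\},\
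N\bigr),
\]
where we substitute $t^\delta(u+x_j)$ for $x_j$. Here
$S\times\Gm=\Spec R[u,u^{-1}]$.
\end{enumerate}

In terms of $F$, we only change the coefficient ring and substitute series
without constant term, $t^\delta$ being represented by a new variable
$z_{q+1}$. So families go to families, compatibly with sums, products and
multiplication by powers of $t$, and units go to units. In particular {\em a
monomial family stays monomial}.

A {\em modification} is a finite succession of operations, each applied to one
of the frames obtained so far. It is a modification {\em in} $x_1,\ldots,x_m$
if no other variable is translated or scaled, or occurs in one of the families
$c$. We use the same letter for a family and its transforms.

\begin{proposition}\label{mono}
Given finitely many families in $x_1,\ldots,x_m$ on a frame, there is a
modification in $x_1,\ldots,x_m$ after which they are all monomial on every
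frame.
\end{proposition}

We need two lemmas. The first reduces a power series to finitely many terms.

\begin{lemma}\label{noeth}
Let $B$ be a Noetherian ring and
$F=\sum_\mu b_\mu z^\mu\in B[[z_1,\ldots,z_q]]$. There is a finite subset $E$
of the support of $F$ such that $F=\sum_{\mu\in E}b_\mu z^\mu v_\mu$, with
each $v_\mu\in B[[z]]$ of constant term $1$.
\end{lemma}

\begin{proof}
The ideal of $B[z]$ generated by the terms of $F$ is generated by finitely
many of them, say those with $\mu\in E$. For $\rho\notin E$, write
$b_\rho z^\rho$ in terms of these generators and take the coefficient of
$z^\rho$. This gives $b_\rho=\sum b_\mu c_{\mu\rho}$ with $c_{\mu\rho}\in B$,
the sum being over the $\mu\in E$ with $\mu\leq\rho$ componentwise. Put
$v_\mu=1+\sum_{\rho\notin E,\,\rho\geq\mu}c_{\mu\rho}z^{\rho-\mu}$.
\end{proof}

For the second lemma let $m\geq1$ and $y=x_m$. If $g$ is a family in
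$x_1,\ldots,x_m$, setting $t=x_1=\cdots=x_{m-1}=0$ in $g_\gamma$ gives a
series $\overline g\in R[[y]]$ independent of $\gamma$. We say that $g$ is
{\em regular of order} $\nu$ if $\overline g$ is $y^\nu$ times an invertible
element of $R[[y]]$.

\begin{lemma}\label{newton}
Assume Proposition \ref{mono} for $m-1$. Let
\[
f=\sum_{j=0}^{\nu}a_j\,y^j\,v_j,
\]
where the $a_j$ are families in $x_1,\ldots,x_{m-1}$ and the $v_j$ are units
in $x_1,\ldots,x_m$. There is a modification in $x_1,\ldots,x_m$ after which,
on each frame, either $f$ is monomial, or $f=t^\ell g$ with $\ell$ a non
negative form and $g$ regular of order at most $\nu$. If $\nu\geq1$ and
$a_{\nu-1}=0$, these orders are less than $\nu$.
\end{lemma}

\begin{proof}
Make the $a_j$ monomial by a modification in $x_1,\ldots,x_{m-1}$. This does
not affect $y$, so on each frame
\[
f=\sum_{j\in I}t^{\ell_j}y^jw_j,
\]
where the $w_j$ are units and $I$ is the set of $j$ with $a_j\neq0$ on that
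frame. We may assume $I$ non empty. Now scale $y$. On the first frame only the
term $j=0$ can survive, so $f$ is monomial. On the second,
\[
f=\sum_{j\in I}t^{\ell_j+j\delta}(u+y)^jw_j',
\]
where $w_j'$ is the transform of $w_j$. Since $y$ was replaced by a multiple
of $t$, the series $\overline{w_j'}$ is the invertible constant $b_j:=w_j(0)$.

Cut the polyhedral set so that the differences of the forms $\ell_j+j\delta$
have constant signs. On each piece their minimum is a form $\ell$, attained
exactly for $j$ in a fixed non empty subset $I_0$ of $I$. Then $f=t^\ell g$,
where $g$ is a family with
\[
\overline g=Q(u+y),\qquad Q(Y)=\sum_{j\in I_0}b_jY^j .
\]
Thus $\overline g$ is a polynomial of degree at most $\nu$ with invertible
leading coefficient. Cut the variety so that each coefficient of $\overline g$
is zero or invertible. Then $g$ is regular of order at most $\nu$ on every
piece.

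Suppose that the order is $\nu\geq1$ on some piece. There $\nu\in I_0$ and
$Q(u+y)=b_\nu y^\nu$, so $Q(Y)=b_\nu(Y-u)^\nu$. The coefficient of $Y^{\nu-1}$
is $-\nu ub_\nu$, which is invertible because $k$ has characteristic zero.
Hence $\nu-1\in I_0$, which is impossible if $a_{\nu-1}=0$.
\end{proof}

\subsection{Proof of Proposition \ref{mono}}
We argue by induction on $m$. This induction and those inside it are over all
frames at once. Since monomial families stay monomial, it is enough to treat
one family $f$.

{\em The case $m=0$.} We use induction on the dimension of the affine span of
$C$. Let $f$ be presented by $F=\sum b_\mu z^\mu$ and
$\ell_1,\ldots,\ell_q$, and put $\ell_\mu=\sum_i\mu_i\ell_i$. As the $\ell_i$
are positive on $C$, only finitely many $\mu$ give any one function $\ell_\mu$
on $C$. Collecting terms, we may therefore assume that distinct $\mu$ in the
support of $F$ give distinct functions on $C$. By Lemma \ref{noeth},
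\[
f=\sum_{\mu\in E}b_\mu t^{\ell_\mu}v_\mu
\]
with $E$ finite and the $v_\mu$ units. Cut so that, for $\mu,\mu'\in E$, each
$b_\mu$ is zero or invertible and each $\ell_\mu-\ell_{\mu'}$ has constant
sign. A piece of $C$ on which two of these forms agree has smaller dimension,
and induction applies to it. On any other piece the forms are strictly
ordered. Then either all these $b_\mu$ vanish and $f=0$, or $f$ is
$t^{\ell_\mu}$ times a unit, where $\ell_\mu$ is the smallest form with
$b_\mu\neq0$.

{\em The case $m\geq1$.} Apply Lemma \ref{noeth} to a series presenting $f$,
viewed as a series in $y=x_m$ over the Noetherian ring
$R[[z,x_1,\ldots,x_{m-1}]]$. This puts $f$ in the shape required by Lemma
\ref{newton}, for some $\nu$. By that lemma it suffices to make monomial a
family $g$ which is regular, and we do so by induction on its order $\nu$.

If $\nu=0$ then $g$ is a unit. Let $\nu\geq1$ and let $F$ present $g$. The
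constant term of $\partial_y^{\nu-1}F$ is zero and that of $\partial_y^\nu F$
is invertible. By the formal implicit function theorem, the equation
$\partial_y^{\nu-1}F=0$ has a solution $y=c$ in $R[[z,x_1,\ldots,x_{m-1}]]$
without constant term. Translate $y$ by the family presented by $c$. This
kills the coefficient of $y^{\nu-1}$ and does not change $\overline g$. So now
\[
g=\sum_{j\leq\nu-2}a_jy^j+y^\nu v,
\]
where the $a_j$ are families in $x_1,\ldots,x_{m-1}$ and $v$ is a unit. By
Lemma \ref{newton}, after a modification $g$ is on each frame either monomial
or a power of $t$ times a regular family of order less than $\nu$. The
induction hypothesis applies to the latter. \qed

\section{Rationality of Poincar\'e series and of the zeta function}

\subsection{Poincar\'e series}\label{data}
Let $(S,C,N)$ be a frame. Suppose we are given finitely many families $f_i$,
forms $\tau_i$ with $\tau_i\leq N$ on $C$, and two forms $\alpha$ and $\beta$
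such that $\beta$ maps $C$ to $\NN$ with finite fibres.

For $\gamma\in C$, view $V_\gamma=S\times\Aff^{r(N(\gamma)-1)}$ as the variety
whose $K$-points are the pairs $(s,x)$ with $s\in S(K)$ and
$x\in(tK[t]/t^{N(\gamma)}K[t])^r$. The value $f_{i,\gamma}(s,x)$ is well
defined modulo $t^{N(\gamma)}$, and its coefficients are regular functions on
$V_\gamma$. So the conditions $\ord f_{i,\gamma}(s,x)\geq\tau_i(\gamma)$, for
all $i$, define a closed subvariety $J_\gamma$ of $V_\gamma$. The
{\em Poincar\'e series} of these data is
\[
Z=\sum_{\gamma\in C}\,[J_\gamma]\,\LL^{\alpha(\gamma)}\,T^{\beta(\gamma)} .
\]

\begin{theorem}\label{poincare}
Every such series $Z$ lies in $\cM[T]_\loc$.
\end{theorem}

We shall reduce this to the following standard fact.

\begin{lemma}\label{cone}
Let $C$ be a polyhedral set and $\alpha,\beta$ forms such that $\beta$ maps
$C$ to $\NN$ with finite fibres. Then
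$\sum_{\gamma\in C}\LL^{\alpha(\gamma)}T^{\beta(\gamma)}$ lies in
$\cM[T]_\loc$.
\end{lemma}

\begin{proof}
We may assume $C$ non empty. Gordan's lemma \cite[Ch.~7]{MS} says that the
integer solutions of finitely many homogeneous linear inequalities over $\ZZ$
form a finitely generated monoid. Apply it to the inequalities defining $C$,
homogenized with a variable $h\geq0$. The generators with $h=1$ and the non
zero generators with $h=0$ give finitely many $\gamma_i$ and $\rho_j\neq0$
such that $C=\bigcup_i(\gamma_i+\sum_j\NN\rho_j)$. Let $a_j$ and $b_j$ be the
values at $\rho_j$ of the linear parts of $\alpha$ and $\beta$. The hypothesis
on $\beta$ forces $b_j\geq1$.

The $\QQ$-vector space with basis $C$, graded by $(\alpha,\beta)$, is thus a
finitely generated graded module over a polynomial ring whose $j$-th variable
has degree $(a_j,b_j)$ and acts as translation by $\rho_j$. By the
Hilbert--Serre theorem \cite[Ch.~8]{MS}, the product of its Hilbert series
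$\sum_{\gamma}U^{\alpha(\gamma)}T^{\beta(\gamma)}$ with
$\prod_j(1-U^{a_j}T^{b_j})$ lies in $\ZZ[U,U^{-1},T]$. Now put $U=\LL$.
\end{proof}

\subsection{Proof of Theorem \ref{poincare}}
We claim that each operation of \ref{operations} expresses $Z$ as the sum of
Poincar\'e series on the new frames, formed with the transformed families, the
same $\tau_i$ and $\beta$, and suitable forms $\alpha$.

For cutting this is the additivity of classes in $\cM$. For a translation, the
map $x_j\mapsto x_j+c_\gamma(s,x)$ is an automorphism of $V_\gamma$, because
$c(0)=0$ and $c$ does not involve $x_j$. It carries the new $J_\gamma$ onto
the old one.

For a scaling, call the new varieties $J'_\gamma$ and $J''_{\gamma,\delta}$.
The conditions defining $J'_\gamma$ do not involve $x_j$, so
\[
J'_\gamma\simeq(J_\gamma\cap\{x_j=0\})\times\Aff^{N(\gamma)-1}.
\]
An element of order $\delta$ modulo $t^{N(\gamma)}$ can be written as
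$t^\delta(u+x_j)$. This determines $u$ and all coefficients of $x_j$ except
the last $\delta$, which are arbitrary. So
\[
J''_{\gamma,\delta}\simeq(J_\gamma\cap\{\ord x_j=\delta\})\times\Aff^\delta,
\]
and therefore
\[
[J_\gamma]=\LL^{1-N(\gamma)}[J'_\gamma]
+\sum_{1\leq\delta<N(\gamma)}\LL^{-\delta}[J''_{\gamma,\delta}].
\]
We replace $\alpha$ by $\alpha+1-N$ on the first frame and by $\alpha-\delta$
on the second. The fibres of $\beta$ remain finite, since each $\gamma$ allows
only finitely many $\delta$. This proves the claim.

By Proposition \ref{mono} we may now assume that every $f_i$ is monomial.
Those which are zero impose no condition. Each of the others is $t^{\ell_i}$
times a unit, and so has order exactly $\ell_i(\gamma)$ at every point. Let
$C_0\subset C$ be the polyhedral set on which $\ell_i\geq\tau_i$ for all these
$i$. Then $J_\gamma=V_\gamma$ for $\gamma\in C_0$, and $J_\gamma$ is empty
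otherwise. Hence
\[
Z=[S]\sum_{\gamma\in C_0}
\LL^{\alpha(\gamma)+r(N(\gamma)-1)}\,T^{\beta(\gamma)},
\]
and Lemma \ref{cone} applies. \qed

\subsection{Proof of Theorem \ref{main}}
We start from Proposition \ref{formula}. Divide the range of $\lambda$
according to the signs of all the $\lambda_i$ and $\lambda_i-\lambda_j$. On
each of the resulting polyhedral sets $C$, the functions $\beta=|\lambda|$,
$N=2|\lambda|+1$ and $\alpha=-D(\lambda)$ are given by forms, and $\beta$ is
non negative with finite fibres.

Let $S=\Spec R$ be the variety of lower unitriangular $d\times d$ matrices.
Writing $g=s+x$, with $s\in S$ and $x$ a matrix divisible by $t$, identifies
$G_N$ with the variety $V_\lambda$ of \ref{data}, for $r=d^2$. Now
$c_{ij}^l(g)$ is the $l$-th coordinate of $g^{-1}[g_i,g_j]$, and
$\det(s+x)\in R[x]$ has constant term $1$. So $c_{ij}^l(s+x)$ is an element of
$R[[t,x]]$ independent of $\lambda$. In particular it is a family on
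$(S,C,N)$, with $q=1$ and $\ell_1=1$. The right hand sides of (\ref{sub}) and
(\ref{ideal}) are forms bounded by $N$ on $C$.

The zeta function is therefore a finite sum of Poincar\'e series, and it lies
in $\cM[T]_\loc$ by Theorem \ref{poincare}. \qed

\section{An example}

\subsection{The abelian algebra of rank two}
Let $L_0=k[[t]]^2$ with the zero bracket. Then $J_\lambda=G_N$ is an affine
space of dimension $4N-3$. The coefficient $[J_\lambda]\LL^{-D(\lambda)}$ is
$\LL^{j}$ if $\lambda_2-\lambda_1=j\geq0$, and $\LL^{j-1}$ if
$\lambda_1-\lambda_2=j>0$. Summing over $\NN^2$ gives
\[
\frac1{1-T^2}\cdot\frac{1+T}{1-\LL T}=\frac1{(1-T)(1-\LL T)},
\]
in agreement with \cite[\S9]{dSL}. Summing over $\ZZ^2$ gives the zeta
function of commensurable subalgebras,
\[
\frac{1+T^2}{(1-T)(1-\LL T)}+\frac{(1+\LL)\,T}{(1-\LL T)^2}.
\]

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. Milman, {\it Semianalytic and subanalytic
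sets}, Publ. Math. I.H.E.S. {\bf 67} (1988), 5--42.

\bibitem{CV} P. Cassou-Nogu\`es and W. Veys, {\it The Newton tree: geometric
interpretation and applications to the motivic zeta function and the log
canonical threshold}, arXiv:1310.8260.

\bibitem{CLR} R. Cluckers, L. Lipshitz and Z. Robinson, {\it Analytic cell
decomposition and analytic motivic integration}, Ann. Sci. \'Ecole Norm. Sup.
{\bf 39} (2006), 535--568.

\bibitem{CL} R. Cluckers and F. Loeser, {\it Constructible motivic functions
and motivic integration}, Invent. Math. {\bf 173} (2008), 23--121.

\bibitem{DvdD} J. Denef and L. van den Dries, {\it $p$-adic and real
subanalytic sets}, Ann. of Math. {\bf 128} (1988), 79--138.

\bibitem{DL} J. Denef and F. Loeser, {\it Germs of arcs on singular algebraic
varieties and motivic integration}, Invent. Math. {\bf 135} (1999), 201--232.

\bibitem{dSL} M. du Sautoy and F. Loeser, {\it Motivic zeta functions of
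infinite dimensional Lie algebras}, Selecta Math. (N.S.) {\bf 10} (2004),
253--303; arXiv:math/0003212.

\bibitem{Ev} A. Evseev, {\it Reduced zeta functions of Lie algebras},
arXiv:0710.0387.

\bibitem{Gr} M. Greenblatt, {\it A constructive elementary method for local
resolution of singularities}, arXiv:1207.1902.

\bibitem{GSS} F.J. Grunewald, D. Segal and G.C. Smith, {\it Subgroups of
finite index in nilpotent groups}, Invent. Math. {\bf 93} (1988), 185--223.

\bibitem{HJ} Y. Huang and R. Jiang, {\it Motivic Coh and Quot zeta functions
of singular curves}, arXiv:2312.12528.

\bibitem{MS} E. Miller and B. Sturmfels, {\it Combinatorial Commutative
Algebra}, Graduate Texts in Mathematics {\bf 227}, Springer (2005).

\bibitem{Pas} J. Pas, {\it Uniform $p$-adic cell decomposition and local zeta
functions}, J. Reine Angew. Math. {\bf 399} (1989), 137--172.

\bibitem{Voll} C. Voll, {\it Functional equations for zeta functions of groups
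and rings}, Ann. of Math. {\bf 172} (2010), 1181--1218.

\end{thebibliography}

\end{document}
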